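# Power bounded operators quasisimilar to unitaries: a solution of Kérchy's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kérchy asked in 1989 whether a power bounded Hilbert space operator that is quasisimilar to a singular unitary operator must be similar to it. We show that it need not be, and we characterize the unitary operators for which the answer is positive. Counterexamples exist with spectrum of Hausdorff dimension zero and with all positive powers bounded by $1+\varepsilon$. In the other direction, every power bounded operator whose unimodular spectrum has packing dimension less than one is similar to the direct sum of a unitary and a strongly stable operator.

## 1. Introduction

Hilbert spaces are complex and separable. We write $T\prec U$ if $XT=UX$ for some bounded injective $X$ with dense range. We write $T\sim U$ (*quasisimilarity*) if $T\prec U\prec T$.

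Kérchy [K] asked: *if a power bounded operator $T$ is quasisimilar to a singular unitary operator $U$, is $T$ similar to $U$?* Let $\mu$ be a scalar spectral measure of $U$. The answer was known to be positive in the following cases.

- $T$ is polynomially bounded (Mlak [M], Ando–Takahashi [AT]).
- $\mu$ is purely atomic (Radjabalipour [Rd]; also [AT]).
- $\mu$ is carried by a set on which every positive measure $\nu$ satisfies $\|\nu\|\le K\limsup|\hat\nu(n)|$ (Gamal' [G1, Theorem 2.12]).
- $\mu$ is carried by countably many closed sets, each of which can be covered by $O(\log(1/\varepsilon))$ arcs of length $\varepsilon$ along a sequence $\varepsilon\to0$ [G1, Theorem 3.5].
- $T$ is a rank one perturbation of a unitary operator (Gamal' [G2]).

Müller and Tomilov [MT] constructed a power bounded operator that is quasisimilar to a unitary and not similar to a contraction, but their unitary is absolutely continuous. To our knowledge Kérchy's question has remained open. We answer it for every $U$.

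### The invariant

Identify the unit circle with $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $m$ be normalized Lebesgue measure, $e_n(t)=e^{int}$, and $P_y=\sum_{n\in\mathbb Z}e^{-|n|y}e_n$. For a complex measure $\nu$ and $z=x+iy$ with $y>0$, put
$$u_\nu(z)=\int P_y(x-t)\,d\nu(t).$$
For a function $v\ge0$ on $\mathbb T\times(0,\infty)$, put
$$(Sv)(x,y)=\sup_{0<s\le y}\big(P_{y-s}*v(\cdot,s)\big)(x),$$
where $P_0*$ is the identity. For $L=0,1,2,\dots$ define
$$v_0[\nu]=2y|\bar\partial u_\nu|,\qquad v_L[\nu]=S^Lv_0[\nu],\qquad \beta_L(\nu)=\limsup_{y\to0}\int v_L[\nu](x,y)\,dm(x).$$
Call $\nu$ *flat* if $\beta_L(\nu)=0$ for all $L$.

For positive $\nu$, the ratio $v_0[\nu]/u_\nu=y|\nabla\log u_\nu|$ measures how unevenly $\nu$ is distributed near $x$ at scale $y$. Thus $\beta_L$ measures the unevenness that can be found by zooming in $L$ times on a $\nu$-random point, when each new scale may depend on the outcome of the previous zoom.

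### Results

Throughout, $(a_n)_{n\ge1}$ is an arbitrary sequence with $a_n>1$ and $a_n\to\infty$.

**Theorem A.** *Let $U$ be unitary with scalar spectral measure $\mu$. The following are equivalent.*

*(a) Every power bounded $T\sim U$ is similar to $U$.*

*(b) Every power bounded $T\prec U$ is similar to $U$.*

*(c) There are $L\ge0$ and $c>0$ such that $\beta_L(\nu)\ge c\|\nu\|$ for every positive measure $\nu\ll\mu$.*

*If (c) holds, $T\prec U$, and $\sup_{n\ge0}\|T^n\|\le M$, then $\sup_{n\ge0}\|T^{-n}\|\le c^{-1}M^{2L+2}$.*

*If (c) fails, then for every $M>1$ there is an invertible $T\sim U$, not similar to $U$, with*
$$\|T^n\|\le M,\quad \|T^{-n}\|\le a_n\quad(n\ge1),\qquad \sigma(T)\subset\sigma(U).\tag{1}$$

**Theorem B.** *There is a power bounded $T\prec U$ with $T^{*n}\to0$ strongly if and only if $\mu$ is flat. In that case, for every $M>1$, such a $T$ can be chosen to satisfy (1).*

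**Theorem C.**

*(i) Let $\Phi$ be continuous and increasing with $\Phi(0)=0$. There is a flat probability measure whose closed support has Lebesgue measure zero and Hausdorff $\Phi$-measure zero.*

*(ii) Let $\mu=\prod_k(1+\rho_k\cos n_kt)$ be a Riesz product, with $-1<\rho_k<1$ and $n_{k+1}\ge3n_k$. If $\rho_k\to0$, then $\mu$ is flat. Otherwise $\mu$ satisfies (c).*

*(iii) For every $L$ there is a nonzero positive measure $\mu$ satisfying (c) with $\beta_L(\mu)=0$. Thus no fixed value of $L$ suffices in Theorem A.*

So **Kérchy's question has a negative answer**. An explicit unitary for which it fails is multiplication by $e^{it}$ on $L^2(\mu)$, where
$$\mu=\prod_{k\ge2}\big(1+k^{-1/2}\cos3^kt\big).$$
This measure is singular by Zygmund's criterion $\sum\rho_k^2=\infty$ [Z, Chapter V, §7].

**Theorem D.** *Let $E\subset\mathbb T$ be covered by countably many compact sets of lower box dimension at most $d<1$. (Every set of packing dimension less than one has this property.)*

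*(i) Every measure $\mu$ carried by $E$ satisfies (c) with $L=1$ and $c=1-d$.*

*(ii) If $T$ is power bounded and $\sigma(T)\cap\mathbb T\subset E$, then $T$ is similar to $T_0\oplus V$, where $V$ is unitary and $T_0^n\to0$, $T_0^{*n}\to0$ strongly.*

For contractions, Sz.-Nagy and Foias proved the conclusion of D(ii) whenever $m(\sigma(T)\cap\mathbb T)=0$ [SF, Proposition II.6.7]. Theorems B and C(i) show that their theorem fails for power bounded operators, even when the spectrum has Hausdorff dimension zero. Similarly, (1) and C(i) show that Esterle's conjecture on negative powers of contractions, recently proved by Ransford and independently by Verreault (see [Ra]), does not extend to power bounded operators, even with "unitary" replaced by "similar to a unitary".

We use two standard facts. An invertible $T$ with $\sup_{n\in\mathbb Z}\|T^n\|<\infty$ is similar to a unitary [SN]. Unitaries $V\prec U$ are unitarily equivalent [SF, Proposition II.3.4].

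## 2. Elementary properties

Lift $\nu$ to a periodic measure on $\mathbb R$, and set
$$p_z(t)=\frac{2y}{|t-z|^2},\qquad b_z(t)=\frac{t-z}{t-\bar z}.$$
Then $|b_z|=1$ on $\mathbb R$, and
$$u_\nu(z)=\int_{\mathbb R}p_z\,d\nu,\qquad 2y\,\bar\partial u_\nu(z)=i\int_{\mathbb R}b_zp_z\,d\nu.\tag{2}$$
With $\check\nu(n)=\int_{\mathbb T}e_n\,d\nu$ and $w=e^{-y-ix}$, we also have
$$v_0[\nu](z)=2y\Big|\sum_{n\ge1}n\check\nu(n)w^n\Big|.\tag{3}$$
We identify a function $g$ with the measure $gm$.

The map $S$ is monotone, positively homogeneous and countably subadditive, and $Sv\ge v$. It preserves lower semicontinuity, so each $v_L[\nu]$ is Borel. It fixes Poisson integrals of positive measures. The values of $Sv$ at height $y$ depend only on the values of $v$ at heights at most $y$.

For continuous $\chi$ and $\varepsilon>0$, all sufficiently small $y$ satisfy
$$P_y(x-t)|\chi(t)-\chi(x)|\le\varepsilon P_y(x-t)+\varepsilon\quad\text{for all }x,t.\tag{4}$$
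For these $y$, (2) gives
$$\big|v_0[\chi\nu](z)-|\chi(x)|\,v_0[\nu](z)\big|\le\varepsilon u_{|\nu|}(z)+\varepsilon\|\nu\|.\tag{5}$$
Since $v_0[m]=0$, it follows that $v_L[\chi]\to0$ uniformly as $y\to0$.

**Lemma 1.**

*(i) $v_L[\nu](z)$ is a seminorm in $\nu$, increases with $L$, and is at most $u_{|\nu|}(z)$. Hence the $\beta_L$ are increasing seminorms with $\beta_L(\nu)\le\|\nu\|$.*

*(ii) $\beta_L(f\nu)\le\|f\|_\infty\beta_L(\nu)$ for bounded Borel $f$. Hence $\beta_L(\nu)=\beta_L(|\nu|)$, and a measure absolutely continuous with respect to a flat measure is flat.*

*(iii) $\beta_0(\nu)\ge\frac2e\limsup_{n\to\infty}|\check\nu(n)|$, and $\beta_0(\nu)\ge\frac2e|\nu(\{p\})|$ for every point $p$.*

*(iv) If $\nu_1,\dots,\nu_k\ge0$ have disjoint closed supports, then $\beta_{L+1}(\sum\nu_j)\ge\sum\beta_L(\nu_j)$.*

*Proof.* Part (i) follows from (2) and the properties of $S$.

For continuous $f$, part (ii) follows by applying $S^L$ to the upper bound in (5). For general $f$, approximate in $L^1(|\nu|)$ by continuous functions with the same bound.

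For (iii), take $y=1/n$ in (3). The second assertion follows by applying the first to $\nu|_{\{p\}}$ and using (ii).

For (iv), let $\nu=\sum\nu_j$ and take disjoint open neighbourhoods $O_j$ of the supports. By (i), as $y\to0$,
$$\int_{O_j}v_{L+1}[\nu]\,dm\ge\int_{\mathbb T}v_{L+1}[\nu_j]\,dm-o(1).$$
The last integral is at least $\sup_{s\le y}\int v_L[\nu_j](x,s)\,dm(x)\ge\beta_L(\nu_j)$. Sum over $j$. ∎

## 3. Sufficiency of the criterion

The case $L=0$ of the next estimate is the familiar argument behind Peller's Besov calculus [P]. The new point is that it survives iteration of $S$.

**Proposition 2.** *Suppose that $\|T^n\|\le M$ and $\langle T^nf,g\rangle=\check\nu(n)$ for all $n\ge0$. Then*
$$\beta_L(\nu)\le M^{2L}\limsup_n\|T^nf\|\ \limsup_n\|T^{*n}g\|.$$

*Proof.* With $w=e^{-y-ix}$, set
$$A(z)=(1-|w|^2)\|(I-wT)^{-1}Tf\|^2,\qquad B(z)=(1-|w|^2)\|(I-\bar wT^*)^{-1}g\|^2.$$
The sum in (3) equals $w\langle(I-wT)^{-2}Tf,g\rangle$. Since $2y|w|\le1-|w|^2$, we get $v_0[\nu]\le\sqrt{AB}$.

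We claim that $SA\le M^2A$. After rotating $T$, it suffices to check this at $x=0$. For $0<s<y$, put $r=e^{-s}$, $\tau=e^{s-y}$ and $f'=(I-r\tau T)^{-1}Tf$. For $|\xi|=1$, multiplying the series gives
$$(1-\tau\bar\xi)^{-1}(I-r\xi T)^{-1}Tf=\sum_{n\ge0}r^n\xi^nT^nf'+\sum_{n\ge1}\tau^n\bar\xi^{\,n}f'.$$
By Parseval's identity,
$$\begin{aligned}(P_{y-s}*A(\cdot,s))(0)&=(1-r^2)(1-\tau^2)\Big(\sum_{n\ge0}r^{2n}\|T^nf'\|^2+\sum_{n\ge1}\tau^{2n}\|f'\|^2\Big)\\&\le M^2(1-r^2\tau^2)\|f'\|^2=M^2A(iy).\end{aligned}$$
This proves the claim. Likewise $SB\le M^2B$.

By Cauchy–Schwarz, $S\sqrt{AB}\le M^2\sqrt{AB}$, and so $v_L[\nu]\le M^{2L}\sqrt{AB}$. Finally,
$$\int A\,dm=(1-e^{-2y})\sum_{n\ge0}e^{-2ny}\|T^{n+1}f\|^2,$$
and similarly for $B$. Integrate, apply Cauchy–Schwarz, and let $y\to0$. ∎

**Corollary 3.** *Suppose that $U$ satisfies (c), $\sup_{n\ge0}\|T^n\|\le M$, and $XT=UX$ with $X$ bounded. Then the restriction of $T^*$ to $(\ker X)^\perp$ is invertible, and its negative powers are bounded by $C=c^{-1}M^{2L+2}$.*

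*Proof.* Let $\mathsf E$ be the spectral measure of $U$, and put $\nu=\langle\mathsf E(\cdot)Xf,k\rangle$. Then $\nu\ll\mu$, and $\check\nu(n)=\langle T^nf,X^*k\rangle$ for $n\ge0$. Condition (c), Lemma 1(ii) and Proposition 2 give $\|\nu\|\le C\|f\|\|X^*k\|$. Hence
$$\|X^*U^nk\|\le C\|X^*k\|\qquad(n\in\mathbb Z).$$
Replacing $k$ by $U^{*n}k$ gives $\|X^*k\|\le C\|T^{*n}X^*k\|$ for $n\ge0$. Also $T^*$ maps the range of $X^*$ onto itself, and this range is dense in $(\ker X)^\perp$. ∎

Taking $X$ injective with dense range proves (c)⇒(b) and the norm estimate in Theorem A. The implication (b)⇒(a) is trivial.

We also obtain the "only if" part of Theorem B. If $T\prec U$ and $T^{*n}\to0$ strongly, then every measure $\langle\mathsf E(\cdot)Xf,k\rangle$ is flat by Proposition 2. By density and norm continuity, all measures $\langle\mathsf E(\cdot)k,k\rangle$ are flat. So $\mu$ is flat.

## 4. An almost invariant notion of analyticity

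In this section $\mu$ is a nonzero finite positive measure, $u=u_\mu$, $v_L=v_L[\mu]$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. We construct quadratic forms that measure the failure of $f\in L^2(\mu)$ to be analytic. We then show that multiplication by $e_n$ almost preserves their smallness, uniformly in $n\ge0$.

Let $\mu_z=p_z\mu/u(z)$, a probability measure on $\mathbb R$. Write $\mu_z(f)$ for $\int f\,d\mu_z$, and define
$$h_f(z)=\mu_z(f)=\frac{u_{f\mu}(z)}{u(z)},\qquad Df(z)=\mu_z(b_zf)-\mu_z(b_z)\mu_z(f).$$
By (2), $2y\,\bar\partial h_f=iDf$. At every height,
$$\int|h_f|^2u\,dm\le\int\mu_z(|f|^2)\,u\,dm=\|f\|^2.\tag{6}$$
For a Borel set $\Omega\subset\mathbb T\times(0,\infty)$, put
$$Q_\Omega(f)=\iint_\Omega4y|\bar\partial h_f|^2u\,dm\,dy=\iint_\Omega|Df|^2u\,dm\,\frac{dy}y.$$

The next lemma is a convexity argument of Bellman function type.

**Lemma 4.** *(i) $Q_\Omega(f)\le\|f\|^2$.*

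*(ii) Suppose that $f$ vanishes off a Borel set $B$, and let $\omega=h_{1_B}$. Then $Q_{\{\omega\le\varepsilon\}}(f)\le70\varepsilon\|f\|^2$ for every $\varepsilon>0$.*

*Proof.* (i) Since $u$ and $uh_f$ are harmonic,
$$\Delta(u|h_f|^2)=2u|\nabla h_f|^2\ge4u|\bar\partial h_f|^2.$$
Thus $J(y)=\int u|h_f|^2dm$ is convex. By (6) it takes values in $[0,\|f\|^2]$, so it is nonincreasing. Integration by parts gives $\int_0^\infty yJ''(y)\,dy\le\|f\|^2$, which proves (i).

(ii) For $a>0$, apply (i) to the measure $(1_B+a)\mu$ and the function $f/(1+a)$. The Poisson integral of this measure is $(\omega+a)u$, and the associated ratio is $h_f/(\omega+a)$. With $W_a=(\omega+a)\bar\partial h_f-h_f\bar\partial\omega$, we obtain
$$\iint4y\,|W_a|^2(\omega+a)^{-3}u\,dm\,dy\le\|f\|^2.$$
Since $\varepsilon\bar\partial h_f=W_{2\varepsilon}-W_\varepsilon$, it follows that
$$\varepsilon^2Q_{\{\omega\le\varepsilon\}}(f)\le2\big((3\varepsilon)^3+(2\varepsilon)^3\big)\|f\|^2.\qquad∎$$

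For $0<\varepsilon\le1$, put
$$\Omega(L,\varepsilon)=\{v_L\le\varepsilon u\},\qquad Q_{L,\varepsilon}=Q_{\Omega(L,\varepsilon)}.$$
Given $f$ and an integer $n\ge0$, write $F_z=(e_n-e^{inz})f$.

**Lemma 5.** *For $K,\eta>0$ there are $\gamma\in(0,1)$ and $C_1>0$, depending only on $K$ and $\eta$, such that whenever $ny\le K$,*
$$\int_{\{x:\,z\in\Omega(L+1,\gamma\varepsilon)\}}\big(|\mu_z(F_z)|^2+|\mu_z(b_zF_z)|^2\big)u(z)\,dm(x)\le\eta\|f\|^2+C_1Q_{L,\varepsilon}(f).$$

*Proof.* Regard all functions and sets as periodic in the upper half-plane. Let $R_z=[x-y,x+y]\times[y/4,y/2]$, and let $dA$ denote area. By Harnack's inequality, $u$ is comparable to $u(z)$ on $R_z$, with absolute constants. It therefore suffices to find $\gamma$ and $C$ such that, for $z\in\Omega(L+1,\gamma\varepsilon)$ and $ny\le K$,
$$|\mu_z(F_z)|^2+|\mu_z(b_zF_z)|^2\le\eta\,\mu_z(|f|^2)+C\iint_{R_z\cap\Omega(L,\varepsilon)}|\bar\partial h_f|^2dA.\tag{7}$$
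Indeed, multiply (7) by $u(z)$, integrate in $x$, and use (6) and Fubini's theorem.

For $s\in[y/4,y/2]$, the definition of $S$ gives
$$v_{L+1}(z)\ge(P_{y-s}*v_L(\cdot,s))(x)\ge\frac{\mathrm{const}}y\int_{x-y}^{x+y}v_L(t,s)\,dt.$$
So for $z\in\Omega(L+1,\gamma\varepsilon)$, the mean of $v_L/u$ over $R_z$ is at most $C_0\gamma\varepsilon$, with $C_0$ absolute. Consequently
$$\frac1{|R_z|}\iint_{R_z}\frac{v_0}u\,dA\le C_0\gamma,\qquad \frac{|R_z\setminus\Omega(L,\varepsilon)|}{|R_z|}\le C_0\gamma.\tag{8}$$

Suppose that for each $k\ge2$, (7) fails with $\gamma=1/k$ and $C=k$, for some $\mu,L,\varepsilon,z,n,f$ depending on $k$. Normalize so that $\mu_z(|f|^2)=1$. The left side of (7) then lies in $(\eta,8]$, so the area integral in (7) is at most $8/k$.

Make the affine change of variable that takes $z$ to $i$. Let $\lambda_k$ and $f_k$ be the images of $\mu_z$ and $f$, and let $\alpha_k=ny\in[0,K]$. The rescaled versions of $u/u(z)$ and $u_{f\mu}/u(z)$ are
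$$u_k(\zeta)=\int\frac{p_\zeta}{p_i}\,d\lambda_k,\qquad g_k(\zeta)=\int\frac{p_\zeta}{p_i}f_k\,d\lambda_k.$$
The area integral in (7) and the quantities in (8) are invariant under this rescaling.

Pass to a subsequence such that $\alpha_k\to\alpha$ and the measures $\lambda_k$ and $f_k\lambda_k$ converge weak* on $\mathbb R\cup\{\infty\}$. By Cauchy–Schwarz their limits have the form $\lambda$ and $f_\infty\lambda$, with $f_\infty\in L^2(\lambda)$. The kernels $p_\zeta/p_i$ are continuous on $\mathbb R\cup\{\infty\}$. Hence $u_k\to u_\infty$ and $g_k\to g_\infty$ locally uniformly, together with their derivatives.

The first inequality in (8) gives $\nabla u_\infty=0$ on $R_i$, so $u_\infty\equiv1$. By uniqueness of the Herglotz representation,
$$d\lambda=\frac{dt}{\pi(1+t^2)},\qquad \lambda(\{\infty\})=0.$$
The second inequality in (8) and the bound $8/k$ give $\bar\partial g_\infty=0$ on $R_i$, and hence everywhere. So the Poisson integral $g_\infty$ of $f_\infty$ is holomorphic. It follows that $\int\psi f_\infty\,d\lambda=\psi(i)g_\infty(i)$ for every bounded holomorphic $\psi$ on the upper half-plane.

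Since $\lambda(\{\infty\})=0$, the measures $\lambda_k$ are tight on $\mathbb R$. By Cauchy–Schwarz, so are the measures $|f_k|\lambda_k$. Thus, for $j=0,1$,
$$\int(e^{i\alpha_kt}-e^{-\alpha_k})\,b_i^{\,j}f_k\,d\lambda_k\longrightarrow\int(e^{i\alpha t}-e^{-\alpha})\,b_i^{\,j}f_\infty\,d\lambda=0.$$
This says that the left side of (7) tends to zero, a contradiction. ∎

**Proposition 6.** *For every $\theta>0$ there are $\kappa\in(0,1)$ and $C>0$, depending only on $\theta$, such that*
$$Q_{L+2,\kappa\varepsilon}(e_nf)\le\theta\|f\|^2+C\,Q_{L,\varepsilon}(f)$$
*for all $\mu$, $L\ge0$, $0<\varepsilon\le1$, $n\ge0$ and $f\in L^2(\mu)$.*

*Proof.* We may assume $n\ge1$ and $\|f\|=1$. Let $K>1$ and $\eta>0$, to be chosen below. Take $\gamma,C_1$ from Lemma 5 for the pair $(2K,\eta)$. Put
$$\kappa=\gamma/K,\qquad s=K/n,\qquad Q=Q_{L,\varepsilon}(f),\qquad Z=\eta+C_1Q.$$
Write $\Omega''=\Omega(L+2,\kappa\varepsilon)$ and $\Omega'=\Omega(L+1,\gamma\varepsilon)$. Then $\Omega''\subset\Omega'\subset\Omega(L,\varepsilon)$.

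*Heights $y\le2s$.* We have
$$D(e_nf)(z)=e^{inz}Df(z)+G(z),\qquad G(z)=\mu_z\big((b_z-\mu_z(b_z))F_z\big).$$
The $\mu_z$-variance of $b_z$ is at most one, so $|G(z)|^2\le\mu_z(|F_z|^2)$. Also, for every $t$,
$$\int P_y(x-t)\,|e^{int}-e^{inz}|^2dm(x)=1-e^{-2ny}\le2ny.$$
Hence $\int|G|^2u\,dm\le2ny$. We use this for $y\le1/(Kn)$.

For $1/(Kn)\le y\le2K/n$, Lemma 5 bounds the integral of $|G|^2u$ over the horizontal section of $\Omega'$ by $2Z$. Integrating both bounds against $dy/y$ gives
$$Q_{\Omega''\cap\{y\le2s\}}(e_nf)\le2Q+\frac4K+4Z\log(2K^2).\tag{9}$$

*Heights $y>2s$.* Put
$$\sigma=u(\cdot,s)\,m,\qquad g=h_{e_nf}(\cdot,s),\qquad B=\{x:(x,s)\notin\Omega'\}.$$
By (6), $\|g\|_{L^2(\sigma)}\le1$. At height $s$ we have $g=e^{inz}h_f+\mu_z(F_z)$. So (6) and Lemma 5 give
$$\|1_{B^c}\,g\|_{L^2(\sigma)}^2\le2e^{-2K}+2Z.$$
For $(x,y)\in\Omega''$ with $y>2s$,
$$u_{1_B\sigma}(x,y-s)\le\frac{(P_{y-s}*v_{L+1}(\cdot,s))(x)}{\gamma\varepsilon}\le\frac{v_{L+2}(x,y)}{\gamma\varepsilon}\le\frac{u(x,y)}K.$$
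By the semigroup property,
$$u(x,y)=u_\sigma(x,y-s),\qquad h_{e_nf}(x,y)=(u_{g\sigma}/u_\sigma)(x,y-s).$$
Apply Lemma 4 for the measure $\sigma$, using part (ii) for $1_Bg$ and part (i) for $1_{B^c}g$. Since $y\le2(y-s)$, we get
$$Q_{\Omega''\cap\{y>2s\}}(e_nf)\le4\Big(\frac{70}K+2e^{-2K}+2Z\Big).\tag{10}$$

Add (9) and (10). Choose $K$ so that $284/K+8e^{-2K}\le\theta/2$. Then choose $\eta$ so that $(8+4\log(2K^2))\eta\le\theta/2$. ∎

Negative powers behave differently.

**Lemma 7.** *There are absolute constants $c_0,\gamma_0>0$ with the following property. If $\mu$ is a probability measure and $\beta_{L+1}(\mu)\le\gamma_0\varepsilon/4$, then*
$$\liminf_{n\to\infty}Q_{L,\varepsilon}(e_{-n}f)\ge2c_0\|f\|^2\tag{11}$$
*for $f=1$. If $\beta_{L+1}(\mu)=0$, then (11) holds for all $f\in L^2(\mu)$.*

*Proof.* Let $\gamma_0,C_1$ be the constants of Lemma 5 for $K=2$ and $\eta=1/10$. Apply that lemma to $e_{-n}f$ at height $y=2/n$. In this case $\mu_z(F_z)=h_f(z)-e^{inz}h_{e_{-n}f}(z)$. Let $B_n=\{x:(x,y)\notin\Omega(L+1,\gamma_0\varepsilon)\}$. Since $2e^{-4}+1/5<1/4$, we get
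$$\int_{B_n^c}|h_f|^2u\,dm\le\tfrac14\|f\|^2+2C_1Q_{L,\varepsilon}(e_{-n}f).\tag{12}$$
By the definition of $B_n$,
$$\limsup_n\int_{B_n}u\,dm\le\beta_{L+1}(\mu)/(\gamma_0\varepsilon).$$
Since $h_1=1$, the first assertion follows with $c_0=1/(8C_1)$.

Now let $\beta_{L+1}(\mu)=0$, and let $f$ be continuous. We have
$$0\le\mu_z(|f|^2)-|h_f(z)|^2\le\mu_z(|f-f(x)|^2).$$
The integral of the right side against $u\,dm$ tends to zero with $y$, by (4). As $h_f$ is bounded, the left side of (12) tends to $\|f\|^2$, which gives (11). The general case follows by density and Lemma 4(i). ∎

## 5. Construction of the operators

**Proposition 8.** *For $M>1$ and $R>0$ there are $L$ and $\delta_0>0$ with the following property. If $\mu$ is a probability measure with $\beta_L(\mu)\le\delta_0$, then $L^2(\mu)$ has a bounded quadratic form $q\ge\|\cdot\|^2$ such that*
$$q(e_nf)\le M^2q(f),\qquad q(e_{-n}f)\le a_n^2\,q(f)\qquad(n\ge1),$$
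$$q(1)\le2M^2,\qquad \liminf_{n\to\infty}q(e_{-n})\ge R.$$
*If $\mu$ is flat, then also $\liminf_nq(e_{-n}f)\ge R\|f\|^2$ for every $f$.*

*Proof.* Put $\alpha=(M^2-1)/2$. Choose an integer $d\ge R/(\alpha c_0)$, and put $\delta=1/(3d)$.

We first choose constants by downward induction, starting from $t_d=c_0$. Given $t_{j+1}$, let $\kappa_j$ and $C^{(j)}$ be the constants of Proposition 6 for $\theta_j=\delta^2t_{j+1}/2$. Set $t_j=\min(c_0,\theta_j/C^{(j)})$. Then define
$$\varepsilon_0=1,\qquad \varepsilon_{j+1}=\kappa_j\varepsilon_j,\qquad L=2d+1,\qquad \delta_0=\gamma_0\varepsilon_d/4.$$
None of these numbers depends on $\mu$.

For $0\le j\le d$, let $A_j$ be the positive contraction whose quadratic form is $Q_j=Q_{2j,\varepsilon_j}$. Let $E_j$ be its spectral subspace for $[0,t_j]$, and write $\Delta_j(f)=\operatorname{dist}(f,E_j)^2$. The spectral theorem gives
$$Q_j(f)-c_0\|f\|^2\le\Delta_j(f)\le Q_j(f)/t_j.\tag{13}$$
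In particular $\Delta_j(1)=0$, because $h_1=1$.

Let $n\ge0$ and $j<d$. If $f\in E_j$, then Proposition 6 gives $Q_{j+1}(e_nf)\le2\theta_j\|f\|^2$, so $\Delta_{j+1}(e_nf)\le\delta^2\|f\|^2$. Decomposing an arbitrary $f$ along $E_j\oplus E_j^\perp$, we obtain
$$\Delta_{j+1}(e_nf)\le\big(\Delta_j(f)^{1/2}+\delta\|f\|\big)^2\le\Delta_j(f)+3\delta\|f\|^2.$$
Define
$$q_0(f)=\|f\|^2+\alpha\sum_{j=0}^d\Delta_j(f).$$
Then $\|f\|^2\le q_0(f)\le\Gamma\|f\|^2$ with $\Gamma=1+\alpha(d+1)$, and $q_0(1)=1$. Moreover,
$$q_0(e_nf)\le q_0(f)+\alpha(1+3d\delta)\|f\|^2\le M^2q_0(f)\qquad(n\ge0).$$
By (13) and Lemma 7, $\liminf_nq_0(e_{-n}f)\ge R\|f\|^2$ for $f=1$, and for every $f$ if $\mu$ is flat.

It remains to slow down the negative powers. Choose $r\in(0,1)$ so that $\min(\Gamma,r^{-n})\le a_n^2$ for all $n\ge1$. Put
$$q(f)=\frac{1-r}{1+r}\sum_{k\in\mathbb Z}r^{|k|}q_0(e_{k+N}f).$$
Then $\|f\|^2\le q(f)\le\Gamma\|f\|^2$, and for $n\ge1$,
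$$q(e_nf)\le M^2q(f),\qquad q(e_{-n}f)\le\min(\Gamma,r^{-n})\,q(f).$$
For large $N$ we have $q(1)\le2M^2$. The lower limits are preserved by Fatou's lemma. ∎

The spectral inclusion in (1) will be automatic. We may replace $a_n$ by $\min(a_n,n+1)$. Then $\varphi(T)=\sum\hat\varphi(n)T^n$ defines a functional calculus for $\varphi\in C^\infty(\mathbb T)$. Let $XT=UX$ with $X$ injective. Given $\lambda\notin\sigma(U)$, choose $\varphi$ with $(e_1-\lambda)\varphi=1$ on $\sigma(U)$. Then $X(T-\lambda)\varphi(T)=X$, so $\varphi(T)$ is an inverse of $T-\lambda$.

### End of the proof of Theorem A

Suppose that (c) fails. Call a closed arc *bad* if, for every $L$ and $\delta>0$, it carries a probability measure $\nu\ll\mu$ with $\beta_L(\nu)\le\delta$. The whole circle is bad. By Lemma 1(i) and (ii), one of the two halves of a bad arc is bad. Hence there is a point $p$ such that every closed arc centred at $p$ is bad.

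Let $L_k,\delta_k$ be the constants of Proposition 8 for $R=k$. We construct arcs $I_1\supset I_2\supset\cdots$ centred at $p$. Given $I_k$, choose a probability measure $\nu\ll\mu$ on $I_k$ with
$$\beta_{L_k}(\nu)\le\min(\delta_k/2,\,1/4).$$
By Lemma 1(iii), $\nu(\{p\})<1/2$. So we can choose $I_{k+1}$ with $\nu(I_{k+1})\le1/2$. The normalized restriction $\nu_k$ of $\nu$ to $I_k\setminus I_{k+1}$ satisfies $\beta_{L_k}(\nu_k)\le\delta_k$.

The measures $\nu_k$ are mutually singular and absolutely continuous with respect to $\mu$. Therefore $U$ is unitarily equivalent to $U'\oplus\bigoplus_kU_k$, where $U_k$ is multiplication by $e_1$ on $L^2(\nu_k)$ and $U'$ is unitary. Let $T_k$ be the same multiplication in the equivalent Hilbert norm given by Proposition 8. Put
$$T=U'\oplus\bigoplus_kT_k.$$
Each $T_k$ is similar to $U_k$. Taking direct sums of the similarities, each scaled to norm one, in both directions, gives $T\sim U$. The operator $T$ satisfies (1). Finally,
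$$\sup_n\|T_k^{-n}\|^2\ge\frac{k}{2M^2},$$
so $T$ is not similar to a unitary operator. ∎

### End of the proof of Theorem B

Let $\mu$ be flat. By Lemma 1(ii), $U$ is a direct sum of cyclic unitaries with flat spectral measures. So we may assume that $U$ is multiplication by $e_1$ on $L^2(\mu)$ and that $\|\mu\|=1$.

Let $q_k$ be the form given by Proposition 8 for $R=4^k$. Consider
$$\mathcal H=\Big\{f\in L^2(\mu):\ \|f\|_{\mathcal H}^2=\sum_{k\ge1}2^{-k}q_k(f)<\infty\Big\}.$$
This is the diagonal subspace of $\bigoplus_k(L^2(\mu),2^{-k}q_k)$. That subspace is closed, so $\mathcal H$ is a separable Hilbert space.

Multiplication by $e_1$ defines an invertible operator $T$ on $\mathcal H$ with the norm bounds in (1). Since $1\in\mathcal H$, the space contains all trigonometric polynomials. Thus the inclusion $\mathcal H\subset L^2(\mu)$ shows that $T\prec U$. By Proposition 8, $\|T^{-n}f\|_{\mathcal H}\to\infty$ for every $f\ne0$.

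Let $g\in\mathcal H$, and let $f$ be a weak cluster point of the bounded sequence $T^nT^{*n}g$. Then $\|T^{-k}f\|_{\mathcal H}\le M^2\|g\|_{\mathcal H}$ for all $k\ge0$, so $f=0$. Therefore
$$\|T^{*n}g\|_{\mathcal H}^2=\langle T^nT^{*n}g,g\rangle_{\mathcal H}\to0.\qquad∎$$

## 6. Proof of Theorem D

**(i)** First let $\nu$ be a probability measure on a compact set $F$ of lower box dimension at most $d$. Put $u=u_\nu$ and $\mathcal E(y)=\int u\log u\,dm$. Since $y|\nabla u|=v_0[\nu]\le u$,
$$\mathcal E''(y)=\int\frac{|\nabla u|^2}u\,dm\le y^{-2}\int v_0[\nu]\,dm.$$
Integrating twice gives
$$\mathcal E(y)\le(\beta_0(\nu)+o(1))\log(1/y)\qquad(y\to0).$$

Fix $d'\in(d,1)$. Along a sequence $\delta\to0$, the $\delta$-neighbourhood $F_\delta$ of $F$ satisfies $m(F_\delta)\le\delta^{1-d'}$. For $y=\delta/\log(1/\delta)$, the mass $\tau=\int_{F_\delta}u\,dm$ tends to one. Use Jensen's inequality on $F_\delta$, and $u\log u\ge-1$ elsewhere:
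$$\mathcal E(y)\ge\tau\log\frac{\tau}{m(F_\delta)}-1\ge(1-d'-o(1))\log(1/y).$$
Hence $\beta_0(\nu)\ge1-d$.

Every positive measure $\nu$ carried by $E$ is a norm limit of finite sums of positive measures on disjoint compact sets of this kind. Lemma 1(iv) gives $\beta_1(\nu)\ge(1-d)\|\nu\|$.

**(ii)** Let $T$ act on $\mathcal H$. We use the isometric asymptote [K]. It consists of an isometry $W$ with $\sigma(W)\subset\sigma(T)$ and a bounded operator $X$ such that $XT=WX$ and
$$\ker X=\mathcal H_0:=\{f:T^nf\to0\}.$$
Since $\sigma(W)$ does not contain $\mathbb T$, the isometry $W$ is unitary, with spectrum in $E$. By (i) and Corollary 3, the compression $T_1$ of $T$ to $\mathcal H_1=\mathcal H_0^\perp$ is invertible and $\sup_{n\in\mathbb Z}\|T_1^n\|<\infty$.

Let $J:\mathcal H_1\to\mathcal H$ be a weak Banach limit of the bounded sequence $T^nT_1^{-n}$. Then $TJ=JT_1$ and $P_{\mathcal H_1}J=I$. So $\mathcal H$ is the topological direct sum of the invariant subspaces $\mathcal H_0$ and $J\mathcal H_1$. Hence $T$ is similar to $T_0\oplus V$, where $T_0=T|_{\mathcal H_0}$ and $V$ is unitary.

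Apply the same decomposition to $T_0^*$. Its unitary summand is absent, because $T_0^n\to0$ strongly. Therefore $T_0^{*n}\to0$ strongly. ∎

## 7. Proof of Theorem C

Put
$$N_L(\nu)=\sup_{y>0}\int v_L[\nu](x,y)\,dm(x).$$
Suppose that continuous functions $f_j$ converge weak* to $\mu$. Then $v_0[\mu-f_k]\le\sum_{j\ge k}v_0[f_{j+1}-f_j]$, and $\beta_L(f_k)=0$. Countable subadditivity of $S$ therefore gives
$$\sum_jN_L(f_{j+1}-f_j)<\infty\quad\Longrightarrow\quad\beta_L(\mu)=0.\tag{14}$$

### Part (i)

Replacing $\Phi(t)$ by $\Phi(t)+t$, we need only consider the Hausdorff measure.

**Claim.** *Let $f$ be a continuous probability density, $L\ge0$ and $\varepsilon>0$. There is a continuous probability density $\tilde f$ with $N_L(\tilde f-f)<\varepsilon$, whose support lies in $\operatorname{supp}f$ and is covered by finitely many arcs $I$ with $\sum\Phi(|I|)<\varepsilon$.*

Fix a large integer $k$, and put $A=2\|f\|_\infty+1$. We choose continuous probability densities $g_1,\dots,g_k$ and heights $1=y_0>y_1>\dots>y_k>0$ successively.

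Given $y_{j-1}$, approximate $f$ weak* by finitely many point masses in $\{f>0\}$, and replace these by narrow bumps. This gives $g_j$, supported in $\operatorname{supp}f$ on arcs with $\sum\Phi(|I|)<\varepsilon/k$, such that
$$v_0[g_j-f]\le1/k\quad\text{and}\quad u_{g_j+f}\le A\qquad\text{for }y>y_{j-1}.$$
Since $g_j-f$ is continuous, we can then choose $y_j$ so that $v_0[g_j-f]\le1/k$ also for $y\le y_j$.

Let $W=u_{g_j+f}$ on each strip $y_j<y\le y_{j-1}$, and let $W=0$ outside these strips. For $g=\sum_j(g_j-f)$ we have $v_0[g]\le W+1$.

If $s\le y$ and $s\in(y_j,y_{j-1}]$, then
$$P_{y-s}*W(\cdot,s)=u_{g_j+f}(\cdot,y).$$
This equals $W(\cdot,y)$ when $y\le y_{j-1}$, and is at most $A$ otherwise. Thus $SW\le W+A$, and by induction $v_L[g]\le W+LA+1$.

Since $\int W\,dm\le2$ at every height, the density $\tilde f=\frac1k\sum g_j$ satisfies
$$N_L(\tilde f-f)\le(3+LA)/k.$$
Taking $k$ large proves the claim.

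Now start from $f_0=1$, and obtain $f_{j+1}$ from $f_j$ by the claim with $L=j$ and $\varepsilon=2^{-j}$. By (3), all Fourier coefficients converge, so $f_j$ tends weak* to a probability measure. The limit is flat by (14). Its support lies in $\bigcap_j\operatorname{supp}f_j$, which has Hausdorff $\Phi$-measure zero. ∎

### Part (ii)

For a trigonometric polynomial $p$ of degree less than $n_k/2$, we have $\int e_{n_k}p\,d\mu=\frac{\rho_k}2\int p\,d\mu$. By density, every positive $\nu\ll\mu$ satisfies
$$\limsup_k|\check\nu(n_k)|=\tfrac12\|\nu\|\limsup_k|\rho_k|.$$
If $\rho_k\not\to0$, Lemma 1(iii) gives (c).

Suppose that $\rho_k\to0$. A positive measure is called *symmetric* if $\mu(I)/\mu(I')\to1$ uniformly over adjacent arcs of equal length, as the length tends to zero. Aleksandrov, Anderson and Nicolau [AAN] proved that the Herglotz transform $H$ of a symmetric measure satisfies
$$(1-|\zeta|^2)|H'(\zeta)|/\operatorname{Re}H(\zeta)\to0\qquad(|\zeta|\to1).$$
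Equivalently, $v_0[\mu]/u_\mu\to0$ uniformly as $y\to0$. Since $Su_\mu=u_\mu$, symmetric measures are flat.

To check symmetry, fix a large $A$. Given adjacent arcs $I,I'$ of small length $\ell$, choose $k$ with $n_k\le A/\ell<n_{k+1}$. Write $\mu=R\tau$, where $R$ is the product of the first $k$ factors and $\tau$ is the remaining Riesz product. As $\ell\to0$,
$$|(\log R)'|\le\sum_{j\le k}\frac{n_j|\rho_j|}{1-|\rho_j|}=o(n_k)=o(1/\ell).$$
Also $\check\tau(n)=0$ for $0<|n|<n_{k+1}$. By the Erdős–Turán inequality, $|\tau(J)-m(J)|\le C/n_{k+1}\le C\ell/A$ for every arc $J$. Thus
$$\mu(I)/\mu(I')=1+O(1/A)+o(1).$$
Since $A$ is arbitrary, $\mu$ is symmetric. ∎

### Part (iii)

Set $N_{-1}=0$. We use four facts about continuous functions $\psi$.

**(F1)** Uniformly in $x$, $v_l[\psi]$ tends to $0$ as $y\to0$, and to $N_{l-1}(\psi)$ as $y\to\infty$.

The first limit was noted in Section 2. The second follows by induction on $l$, splitting the supremum defining $S$ at $s=y/2$. On the range $s\le y/2$, the kernels $P_{y-s}$ tend uniformly to $1$. The other range contributes at most $N_{l-2}(\psi)+o(1)$.

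**(F2)** $v_l[\psi(n\,\cdot)](z)=v_l[\psi](nz)$ for integers $n\ge1$. This is a change of variable.

**(F3)** For fixed continuous $\chi\ge0$, we have $v_l[\chi\psi](z)-\chi(x)v_l[\psi](z)\to0$ as $y\to0$, uniformly in $x$ and over $|\psi|\le1$. This follows by induction from (5) and (4).

**(F4)** If $v_0[\psi]\le b$ for $y\ge y_0$, and $v_l[\psi]\le b$ for $y=y_0$, then $v_l[\psi]\le b$ for $y\ge y_0$. This follows by induction from the semigroup property.

Let $\mathcal B$ be the set of real continuous functions of mean zero and modulus at most one.

*Step 1. For $\psi\in\mathcal B$ and $0<\varepsilon<1$ there is $\Psi\in\mathcal B$ with $|N_l(\Psi)-N_{l-1}(\psi)|\le4\varepsilon$ for $0\le l\le L+1$.*

Choose finitely many continuous functions $\chi_j:\mathbb T\to[0,1]$ with disjoint supports, such that $\int\chi_j\,dm\le\varepsilon$ and $\sum\int\chi_j\,dm\ge1-\varepsilon$. Put $\Psi_0=\sum\chi_j\psi(n_j\,\cdot)$. By (F2) and (F3), there is $y_0$, independent of the $n_j$, such that
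$$\Big|v_l[\Psi_0](z)-\sum_j\chi_j(x)\,v_l[\psi](n_jz)\Big|\le\varepsilon\qquad(y\le y_0,\ l\le L+1).$$
By (F1), there are $0<a<b$ such that, for these $l$, we have $v_l[\psi]\le\varepsilon$ below height $a$ and $|v_l[\psi]-N_{l-1}(\psi)|\le\varepsilon$ above height $b$.

Choose the $n_j$ so that the intervals $[a/n_j,b/n_j]$ are disjoint and lie below $y_0$. Since $\Psi_0\to0$ weak* as the $n_j$ grow, we may also require that $|\int\Psi_0\,dm|\le\varepsilon$, and that $v_0[\Psi_0]\le\varepsilon$ for $y\ge y_0$.

Each height lies in at most one of these intervals. Hence
$$\int v_l[\Psi_0]\,dm\le N_{l-1}(\psi)+3\varepsilon\qquad(y\le y_0).$$
At height $y_0$, the function $v_l[\Psi_0]$ is at most $N_{l-1}(\psi)+2\varepsilon$, and its integral is at least $N_{l-1}(\psi)-3\varepsilon$. Larger heights are controlled by (F4). So we may take $\Psi=(\Psi_0-\int\Psi_0\,dm)/(1+\varepsilon)$.

*Step 2. There is a positive measure $\mu$ with $\|\mu\|\le2$, $\beta_L(\mu)=0$ and $\beta_{L+1}(\mu)\ge1/6$.*

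We have $N_0(\cos)=1/e$. Applying Step 1 successively $L+1$ times gives $\psi\in\mathcal B$ with $N_{L+1}(\psi)>1/3$ and $N_L(\psi)$ as small as we please.

Set $f_0=1$. Given $f_j$, choose $\psi_j\in\mathcal B$ and $s_j>0$ with
$$\|f_j\|_\infty N_L(\psi_j)<2^{-j},\qquad \int v_{L+1}[\psi_j](x,s_j)\,dm(x)>1/3.$$
Put $f_{j+1}=f_j(1+\psi_j(n_j\,\cdot))$ and $y_j=s_j/n_j$. As $n_j\to\infty$, $f_{j+1}\to f_j$ weak*. Thus for large $n_j$ we have $y_j<2^{-j}$ and $1/2<\int f_{j+1}\,dm<2$. For large $n_j$ we also have
$$N_L(f_{j+1}-f_j)<2^{-j},\qquad \int v_{L+1}[f_{j+1}](x,y_j)\,dm(x)>1/6.\tag{15}$$
The first inequality follows from (F2) and (F3) at small heights, and from (F1) and (F4) at the remaining heights. For the second, (F1)–(F3) show that the integral equals
$$\int f_j(x)\,v_{L+1}[\psi_j](n_jx,s_j)\,dm(x)+o(1),$$
whose limit exceeds $\frac13\int f_j\,dm>\frac16$.

By Fatou's lemma and induction on $l$, each functional $\nu\mapsto\int v_l[\nu](x,y)\,dm(x)$ is weak* lower semicontinuous on bounded sets. These sets are weak* metrizable. If the $n_j$ grow fast enough, then $f_j$ converges weak* to a measure $\mu$ that satisfies the second inequality of (15) for every $j$. So $\beta_{L+1}(\mu)\ge1/6$, while $\beta_L(\mu)=0$ by (14).

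*Step 3. Some restriction of $\mu$ satisfies (c).*

Take a maximal disjoint family of Borel sets $B$ with $\beta_{L+1}(\mu|_B)<\mu(B)/24$. This family is countable. The restriction of $\mu$ to its union has $\beta_{L+1}\le1/12$, so the restriction $\mu'$ to the complement is nonzero. By maximality,
$$\beta_{L+1}(\mu'|_B)\ge\mu'(B)/24\quad\text{for every Borel set }B.$$
Every positive $\nu\ll\mu'$ is a norm limit of positive combinations of restrictions of $\mu'$ to disjoint compact sets. Lemma 1(iv) gives $\beta_{L+2}(\nu)\ge\|\nu\|/24$. Thus $\mu'$ satisfies (c), and $\beta_L(\mu')=0$ by Lemma 1(ii). ∎
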